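\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\area}{Area}

\title[Concave norms and snowflake groups]{Concave norms, central
extensions,\\ and the Dehn functions of snowflake groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brady, Bridson, Forester and Shankar constructed a group $G_{r,P}$ from a
rational number $r$ and an irreducible non-negative integer matrix $P$ with
Perron--Frobenius eigenvalue $\lambda>1$. They proved that its Dehn function
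is $n^{2\log_\lambda r}$ when $r$ exceeds every row sum of $P$. We give a
short proof of this theorem, valid for all $r\geq\lambda$. The upper bound
comes from concave norms on the vertex groups that the edge maps preserve
exactly, and the lower bound from one commutator in a central extension.
Neither geodesics nor van Kampen diagrams have to be analyzed.
\end{abstract}

\maketitle

\section*{Introduction}

The Dehn function $\delta(n)$ of a finitely presented group counts the
relations needed to show that a word of length at most $n$ is trivial. A basic
problem is to decide which powers of $n$ occur as Dehn functions. The purpose
of this article is to simplify the calculation behind one of the main sources
of examples.

Sapir, Birget and Rips \cite{SBR} realized all exponents $s\geq4$ that can be
computed sufficiently fast, and Olshanskii \cite{Ol} later extended this to
$s\geq 2$. Those proofs are long, and work by simulating machines. Brady and
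Bridson \cite{BB} obtained a dense set of exponents in $[2,\infty)$ from small
explicit presentations, the \emph{snowflake groups}. Brady, Bridson, Forester
and Shankar generalized these to a family $G_{r,P}$, whose Dehn functions are
given by their main theorem \cite[Theorem A]{BBFS}. We prove that theorem, for
the same groups, in the following form.

\begin{letterthm}\label{main}
Suppose that $P$ is an irreducible non-negative integer matrix whose
Perron--Frobenius eigenvalue $\lambda$ is greater than $1$. For every rational
number $r\geq\lambda$, the finitely presented group $G_{r,P}$ has Dehn
function $\delta(n)\simeq n^{2\log_\lambda r}$.
\end{letterthm}

The hypothesis in \cite{BBFS} is that $r$ exceeds every row sum of $P$, which
implies $r>\lambda$. As there, the choice $P=(4^l)$, $r=2^k$ with $k\geq 2l$
gives the exponent $k/l$.

\begin{lettercor}
For every rational $s\geq2$, some finitely presented group has Dehn function
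$n^s$.
\end{lettercor}

Most of the work in \cite{BBFS} goes into the distortion of the edge groups.
The lengths of certain recursively defined words are estimated from both
sides, using the growth of the powers of $P$. Geodesics are then described and
compared with these words, and this is where row sums enter. Later work on the
groups of \cite{BB}, by Cashen--Hoda--Woodhouse \cite{CHW} and Bridson--Riley
\cite{BR}, also goes through the structure of geodesics. The new step here is
to replace that analysis by an explicit norm (Lemma~\ref{norm}), for which one
only has to check the triangle inequality and the eigenvector equation.

The other ingredients have precedents. The words in Lemma~\ref{short} are the
snowflake words of \cite{BB,BBFS}, and the one-sided induction used to estimate
them is like that in \cite[Section 4]{BR}. Lemma~\ref{area} is a form of the
planar case of the area lemma in \cite[Section 3]{BBFS}. Summing such estimates
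over a graph of groups goes back to \cite{BB}; see also Munro--Petyt
\cite[Section 6]{MP}. Concavity of the power function is discussed in
\cite{CHW}, and taking lengths from a Perron--Frobenius eigenvector is familiar
from train track maps \cite{BH}. Bounding Dehn functions from below by central
extensions is a method of Baumslag--Miller--Short \cite{BMS}, and central
extensions of snowflake groups are used in \cite{BR} to study conjugator
length. Here this method replaces the embedded diagrams and the asphericity
argument of \cite{BBFS}. Our proof relies only on the two textbook results
stated in Section~\ref{prelim}.

Section~\ref{outline} explains the idea in the smallest example, and
Section~\ref{prelim} fixes notation. Section~\ref{groups} defines the groups
and contains three lemmas, from which Theorem~\ref{main} is deduced in
Section~\ref{proof}. We do not treat the results of \cite{BBFS} on
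higher-dimensional Dehn functions (see Remark~\ref{higher}).

\section{An outline of the argument}\label{outline}

Throughout, $r=p/q$ with $p,q$ positive integers, and
\[ \alpha=\log_\lambda r\geq1,\qquad \beta=1/\alpha\leq 1,\qquad
\text{so that}\quad r^\beta=\lambda. \]

\subsection*{An explicit example}
For $P=(2)$ we have $r^\beta=2$, and the group is
\[ \langle\, a,b,s,t \mid [a,b]=1,\ \ s^{-1}a^ps=(ab)^q=t^{-1}b^pt\,\rangle. \]
On $\langle a,b\rangle\cong\Z^2$ put
$\norm{a^kb^l}=\abs{k}^\beta+\abs{l}^\beta$. This function is subadditive, and
\[ \norm{a^{pk}}=\norm{b^{pk}}=\abs{pk}^\beta=2\abs{qk}^\beta
=\norm{(ab)^{qk}}. \]
Thus conjugating by $s$ or $t$ does not change the norm. When a word is
simplified using Britton's lemma, a piece formed from $m$ of its letters
therefore has norm $O(m)$, and so length $O(m^\alpha)$. Merging pieces formed
from $m$ and $m'$ letters costs $O((mm')^\alpha)$ relations. Two letters are
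merged only once, and it follows that a word of length $n$ has total cost
$O(n^{2\alpha})$.

In the other direction, $a^N$ and $b^N$ are represented by words of length
$O(N^\beta)$. If we make $[a,b]$ central instead of trivial, the commutator of
these words becomes $[a,b]^{N^2}$, so its area is at least $N^2$. For general
$P$ we do the same, weighting the generators by an eigenvector.

\section{Preliminaries}\label{prelim}

\subsection*{Dehn functions}
Fix a finite presentation of a group $G$. We write $\abs{w}$ for the length of
a word and $\abs{g}_G$ for the word length of an element. If $w$ represents
$1$, then $\area(w)$ is the least number of conjugates of relators and their
inverses whose product is freely equal to $w$. The \emph{cost} of changing $w$
into $w'$ is $\area(w'w^{-1})$. The Dehn function $\delta(n)$ is the largest
area of a trivial word of length at most $n$. We write $f\preccurlyeq g$ if
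$f(n)\leq Cg(Cn)+Cn$ for some constant $C$, and $f\simeq g$ if also
$g\preccurlyeq f$. Up to $\simeq$, the function $\delta$ depends only on $G$.

\subsection*{Graphs of groups}
Let $G$ be the fundamental group of a finite graph of groups, with respect to a
maximal tree $T$. It is generated by the vertex groups and one stable letter
for each edge. The stable letter conjugates one image of the edge group to the
other, and is set equal to $1$ if the edge lies in $T$.

A \emph{loop word} is a word $g_0\theta_1g_1\cdots\theta_kg_k$ in which the
$\theta_j$ are stable letters or their inverses, tracing a closed edge path,
and $g_j$ is a word in the generators of the group at the vertex reached after
$j$ edges. A \emph{pinch} is a subword $\theta^{-1}v\theta$, where
$\theta=\theta_{j+1}=\theta_j^{-1}$ and $v=g_j$ represents an element of the
edge group at the initial end of $\theta$.

\begin{proposition}[Normal form theorem {\cite[I.5.2]{Serre}}]\label{nf}
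The vertex groups embed in $G$. A loop word that represents $1$ and involves a
stable letter contains a pinch.
\end{proposition}

\subsection*{Perron--Frobenius theory}
We need only that $P$ has an eigenvector $u$ with positive entries and
$Pu=\lambda u$ \cite[Chapter 1]{Seneta}. Scale it so that every $u_i\geq1$. The
row in which $u_i$ is largest has sum at least $\lambda$; in particular some
row sum is at least $2$.

\section{The groups $G_{r,P}$ and their norms}\label{groups}

\subsection*{The groups $G_{r,P}$}
Let $\Gamma$ be the directed graph with $P_{ij}$ edges from $i$ to $j$. Write
$\tau(e)$ for the terminal vertex of an edge $e$, and order the set $E_i$ of
edges leaving each vertex $i$. Let $e^*$ be the first edge in $E_{\tau(e)}$. If
$e\in E_i$ is not the last edge of $E_i$, let $e'$ be the next one.

We form a graph of groups with one vertex for each \emph{edge} $e$ of
$\Gamma$. If $e$ is not last, its group is
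\[ A_e=\langle\, a_e,b_e,c_e\mid [a_e,b_e],\ [b_e,c_e],\ [c_e,a_e],\
a_eb_ec_e^{-1}\,\rangle\cong\Z^2. \]
If $e$ is last, then $A_e=\langle a_e\rangle\cong\Z$, and $c_e$ is another name
for $a_e$. The edge groups are infinite cyclic, with stable letters $s_e,t_e$
and relations
\begin{equation}\label{rels}
s_e^{-1}a_e^{\,p}s_e=c_{e^*}^{\,q}\quad(\text{all }e),\qquad\quad
t_e^{-1}b_et_e=c_{e'}\quad(e\text{ not last}).
\end{equation}
The $t$--edges form disjoint segments, and collapsing them gives the connected
graph $\Gamma$. Choose a maximal tree $T$ containing all the $t$--edges, and
let $G=G_{r,P}$ be the fundamental group. We use the finite presentation
consisting of the presentations of the $A_e$, the relations \eqref{rels}, and
the stable letters of $T$ as relators.

This is the group defined in \cite[Section 4]{BBFS}. Indeed, the groups $A_e$
with $e\in E_i$, amalgamated along $b_e=c_{e'}$, form the vertex group called
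$V_{\abs{E_i}}$ there, and its diagonal element is $c_e$ for the first edge $e$
of $E_i$.

\begin{lemma}[Area in a vertex group]\label{area}
Let $v=v_1\cdots v_m$, where each $v_i$ is a power of a generator of $A_e$.
Suppose that $v$ represents $x^N$ for a generator $x$ of $A_e$. Then
$\abs{N}\leq\abs{v}$, and $v$ can be changed into $x^N$ at cost at most
$\sum_{i<j}\abs{v_i}\abs{v_j}+\abs{v}$.
\end{lemma}

\begin{proof}
This is clear if $A_e\cong\Z$. Otherwise, after replacing $c_e$ by its inverse,
we may name the generators $x,y,z$, with $xyz$ a relator. In
$A_e/\langle x\rangle\cong\Z$ the word $v$ is trivial and $y=z^{-1}$ is a
generator, so $y$ and $z$ have the same exponent sum $k$ in $v$. Hence the
letters of $v$ can be permuted to give a word freely equal to $x^l(yz)^k$,
where $\abs{l}+\abs{k}\leq\abs{v}$. Do this by adjacent transpositions,
exchanging no pair twice and never exchanging equal letters. Letters of the
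same $v_i$ are then not exchanged, so the cost is at most
$\sum_{i<j}\abs{v_i}\abs{v_j}$. A further $\abs{k}$ relators give $x^{l-k}$,
and so $N=l-k$.
\end{proof}

\subsection*{The norms}
Give the generators the weights
\[ \omega(a_e)=u_{\tau(e)},\qquad
\omega(c_e)=\sum_{f\in E_i,\ f\geq e}u_{\tau(f)}\quad(e\in E_i),\qquad
\omega(b_e)=\omega(c_{e'}). \]
All weights are at least $1$, and $\omega(c_e)=\omega(a_e)+\omega(b_e)$ when
$e$ is not last. The eigenvector equation says that
\begin{equation}\label{eigen}
\omega(c_{e^*})=\sum_{f\in E_{\tau(e)}}\omega(a_f)=(Pu)_{\tau(e)}
=\lambda\,\omega(a_e).
\end{equation}
Define a norm on $A_e$ by the following formula, omitting $b_e$ if $e$ is last:
\[ \norm{a_e^kb_e^l}=\omega(a_e)\abs{k}^\beta+\omega(b_e)\abs{l}^\beta. \]

\begin{lemma}[Invariant norms]\label{norm}
These norms have the following properties.
\begin{enumerate}
\item $\norm{gh}\leq\norm{g}+\norm{h}$ for all $g,h\in A_e$.
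\item $\norm{x^N}=\omega(x)\abs{N}^\beta$ for each generator $x$ of $A_e$. In
particular $\abs{N}\leq\norm{x^N}^\alpha$.
\item The two images of any element of an edge group have the same norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta\leq1$ we have $\abs{k+l}^\beta\leq\abs{k}^\beta+\abs{l}^\beta$,
which gives (1). Part (2) is immediate from the definition, using
$c_e^N=a_e^Nb_e^N$ when $e$ is not last. Part (3) holds for $t_e$ because
$\omega(b_e)=\omega(c_{e'})$. For $s_e$, equation \eqref{eigen} and
$\lambda=r^\beta$ give
\[ \norm{c_{e^*}^{\,qk}}=\lambda\,\omega(a_e)\abs{qk}^\beta
=\omega(a_e)\abs{pk}^\beta=\norm{a_e^{\,pk}}. \qedhere \]
\end{proof}

\subsection*{Snowflake words}
We need these words only to be short, not to be close to geodesics.

\begin{lemma}[Short words]\label{short}
There is a constant $C$ such that $\abs{a_e^N}_G\leq CN^\beta$ for all $e$ and
all $N\geq1$.
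\end{lemma}

\begin{proof}
Given $N\geq0$, write $N=pk+l$ with $0\leq l<p$, and put $M=qk\leq N/r$. Since
$c_f^M=a_f^Mc_{f'}^M$ in $G$ whenever $f$ is not last, we have
\[ a_e^N=s_e\,c_{e^*}^M\,s_e^{-1}a_e^l
=s_e\Bigl(\prod_{f\in E_{\tau(e)}}a_f^M\Bigr)s_e^{-1}a_e^l. \]
Let $\ell_d$ be the maximum of $\abs{a_e^N}_G/\omega(a_e)$ over all $e$ and all
$0\leq N\leq r^d$. Then $\ell_0\leq1$, and the display together with
\eqref{eigen} gives $\ell_{d+1}\leq\lambda\ell_d+p+1$. As $\lambda>1$, it
follows that $\ell_d=O(\lambda^d)$. For $N\geq1$, the least $d\geq 0$ with
$N\leq r^d$ satisfies $\lambda^d=(r^d)^\beta\leq\lambda N^\beta$.
\end{proof}

\section{Proof of Theorem A}\label{proof}

\subsection*{The lower bound}
Some $E_i$ has at least two edges. Let $e$ be its last edge but one, and write
$a,b,c$ for $a_e,b_e,c_e$. Then $b=a_{e'}$ in $G$, so Lemma~\ref{short}
provides words $U$ and $W$ of length at most $CN^\beta$ representing $a^N$ and
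$b^N$.

Form a new graph of groups on the same graph and tree. Replace $A_e$ by the
Heisenberg group
\[ \langle\, a,b,c,\zeta\mid c=ab,\ [a,b]=\zeta,\ \zeta\text{ central}\,\rangle, \]
and replace every other vertex group, and every edge group, by its direct
product with an infinite cyclic group $\langle\zeta\rangle$. Attach the edge
groups by the same words as before and by $\zeta\mapsto\zeta$. These maps are
injective, since they are injective on $\langle\zeta\rangle$ and modulo
$\langle\zeta\rangle$. In the fundamental group $\widehat G$ the element
$\zeta$ is central, it has infinite order by Proposition~\ref{nf}, and
$\widehat G/\langle\zeta\rangle=G$.

Each relator of $G$ evaluates in $\widehat G$ to $1$ or $\zeta^{\pm1}$. So a
word $w$ that is trivial in $G$ evaluates to $\zeta^j$ with
$\abs{j}\leq\area(w)$. In $\widehat G$, the words $U$ and $W$ differ from $a^N$
and $b^N$ by central elements, whence
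\[ [U,W]=[a^N,b^N]=\zeta^{N^2}. \]
Thus $[U,W]$ is trivial in $G$, has length at most $4CN^\beta$, and has area at
least $N^2$. Taking $N=\lfloor(n/4C)^\alpha\rfloor$ for $n\geq4C$, we obtain
$\delta(n)\succcurlyeq n^{2\alpha}$.

\subsection*{The upper bound}
Any word can be made into a loop word by inserting paths in $T$ between its
letters and at its ends. This multiplies its length by a bounded factor, and
has linear cost. It therefore suffices to bound the area of a loop word $w$ of
length $n\geq1$ that represents $1$. Let $K$ be the largest weight of a
generator.

We remove pinches from $w$ one at a time. At each stage the current word is a
loop word made up of stable letters and \emph{syllables}, a syllable being a
power of a generator of a vertex group. Each syllable \emph{carries} a set of
letters of the original word $w$. These sets are disjoint, and we maintain the
following condition:
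\begin{equation}\label{inv}
\text{a syllable that carries $k$ letters has norm at most $Kk$.}
\end{equation}
At the start, each letter of $w$ from a vertex group is a syllable and carries
itself.

If the current word involves a stable letter, then by Proposition~\ref{nf} it
contains a pinch $\theta^{-1}v\theta$. Write $v=v_1\cdots v_m$ as a product of
syllables, with $v_i$ carrying $n_i$ letters. By \eqref{rels} there are
generators $x,y$ of vertex groups such that $v$ represents an element $x^N$ of
the edge group, whose image at the other end is $y^M$. Replace the pinch by the
single syllable $y^M$, and let it carry all the letters that the $v_i$ carried.
Condition \eqref{inv} persists, because by Lemma~\ref{norm}
\[ \norm{y^M}=\norm{x^N}\leq\sum_i\norm{v_i}\leq K\sum_i n_i. \]

To estimate the cost of this step, put $L=K^\alpha n^{\alpha-1}$. By
Lemma~\ref{norm}(2) and \eqref{inv},
\[ \abs{v_i}\leq(Kn_i)^\alpha\leq Ln_i, \]
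and so $\abs{v}\leq Ln$. We change $v$ into $x^N$ using Lemma~\ref{area}, and
then $\theta^{-1}x^N\theta$ into $y^M$ using at most $\abs{N}\leq\abs{v}$
relations \eqref{rels}. The cost is at most
\begin{equation}\label{cost}
L^2\sum_{i<j}n_in_j+2Ln.
\end{equation}

After at most $n/2$ steps no stable letters remain. The word then lies in one
vertex group, where it is trivial by Proposition~\ref{nf}. A final step,
Lemma~\ref{area} with $N=0$, merges all its syllables into the empty word, at a
cost again bounded by \eqref{cost}.

The sum $\sum_{i<j}n_in_j$ counts the pairs of letters of $w$ that are carried
by different syllables before a step and by the same syllable after it. No pair
is counted twice, so over all the steps these sums add up to at most $n^2/2$.
Since $Ln=(Kn)^\alpha\geq n$, we conclude that
\[ \area(w)\leq\tfrac12(Ln)^2+(n+2)Ln\leq4(Kn)^{2\alpha}. \]
Hence $\delta(n)\preccurlyeq n^{2\alpha}$, and Theorem~\ref{main} is proved.
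\qed

\begin{remark}\label{higher}
The higher-dimensional examples in \cite[Section 6]{BBFS} are built, for
integer $r$, from the endomorphism $\phi$ of $G_{r,P}$ given by
$a_e\mapsto a_e^r$, $s_e\mapsto s_e$. It is described there as a monomorphism,
but it need not be one. In the example of Section~\ref{outline} with $q=1$, the
element $s^{-1}as\,t^{-1}b^{-1}t$ is non-trivial by Proposition~\ref{nf}, and
$\phi$ sends it to $(ab)(ab)^{-1}=1$. That construction thus appears to need a
modification, which we do not attempt. Neither proof of Theorem~\ref{main} uses
$\phi$.
\end{remark}

\end{document}
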